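\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\widehat{\mathcal W}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Td}{\operatorname{Td}}
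\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\mueu}{\mu\mathrm{eu}}
\newcommand{\Lo}{\otimes^{L}}

\begin{document}

\title[Riemann-Roch for the Hochschild Lefschetz class]{Riemann-Roch for the Hochschild Lefschetz class of an automorphism of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Riemann-Roch formula, with supports in the characteristic variety, for the Hochschild Lefschetz class of a filtered $\cD$-module on a compact complex manifold. The automorphism need not have finite order or lie in a compact group. The formula holds along a nondegenerate fixed component if one explicit iterate is also nondegenerate there. For holonomic modules no condition on iterates is needed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{RTT}, Ramadoss, Tang, and Tseng extended the Hochschild class of Kashiwara and Schapira \cite{KS} to a Lefschetz class, defined for a $\cD$-module and any holomorphic automorphism of the underlying manifold. They computed this class for automorphisms in a finite group. Their result is the orbifold version of the Riemann-Roch formula conjectured by Schapira and Schneiders \cite{SS} and proved by Bressler, Nest, and Tsygan \cite{BNT}. Our purpose is to compute the class for automorphisms of infinite order.

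Let $\gamma$ be an automorphism of a compact complex manifold $M$. Let $Z$ be a $d$-dimensional component of its fixed locus. We call $Z$ \emph{nondegenerate} if it is smooth and $1$ is not an eigenvalue of $\gamma$ on the normal bundle $N$. Let $\cM$ be a coherent right $\cD_M$-module with a good filtration, and let $u:\cM\to\gamma_*\cM$ be a filtered isomorphism. Put $Y=T^*Z$ and $S=\chr(\cM)\cap Y$. The Hochschild Lefschetz class of $u$ then gives a class
\[
\mueu^\gamma_Z(\cM,u)\in H^{2d}_S(Y;\C).
\]

Our main result (Theorem \ref{thm:main}) is the formula
\[
\mueu^\gamma_Z(\cM,u)=\Big(\ch_S(\gr_Y\cM,\gr u)\wedge\pi^*\frac{\Td(TZ)}{\eu(N^*,\gamma^*)}\Big)_{2d}.
\]
Here $\gr_Y\cM$ is the derived restriction of $\gr\cM$ to $Y$; $\ch_S$ is the Chern character with supports, weighted by the eigenvalues of $\gr u$; $\eu(N^*,\gamma^*)$ is the weighted Chern character of $\sum(-1)^j\wedge^jN^*$; and $\pi:Y\to Z$ is the projection. We prove the formula in two situations. In the first, $\cM$ is arbitrary and the fixed component of $\gamma^m$ through $Z$ is nondegenerate, where $m$ is the least common order of the normal eigenvalues that are roots of unity. This condition is void if there is no such eigenvalue, whatever the Jordan blocks and resonances of $\gamma$ may be. It also holds for all elements of compact groups, so the finite group theorem of \cite{RTT} is a special case. In the second situation, $\cM$ is holonomic and $Z$ is any nondegenerate component. In the remaining nondegenerate cases we prove the formula only after forgetting supports; see Remark \ref{rmk:open}.

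Several related results are known. Guillermou \cite{G} constructed Lefschetz classes for elliptic pairs and computed them at transversal fixed points. For $\cO$-modules, the holomorphic Lefschetz formula along fixed submanifolds is in Toledo and Tong \cite{TT}, and Kondyrev and Prikhodko \cite{KP} prove a Grothendieck-Riemann-Roch version for arbitrary endomorphisms. These formulas have no microlocal support. For constructible sheaves, which correspond to regular holonomic modules, Lefschetz cycles are described in topological terms in \cite{MT,IMT}. The equivariant algebraic index theorems of \cite{F,PPT} concern compact or finite groups. Perrot \cite{P} obtains residue formulas for non-isometric actions on smooth manifolds.

The method of \cite{BNT,RTT} rests on the rigidity of periodic cyclic homology, and the chains twisted by an automorphism of infinite order do not carry the cyclic structure it needs. We reduce to finite order as follows. The generalized eigenspaces of $\gamma^m$ define a formal $\C^*$-action $\rho$. We show that the Lefschetz class of $\gamma\rho(t)$ is rational in $t$, and that its Laurent coefficients are Lefschetz classes of complexes of modules on the fixed component of $\gamma^m$, \emph{with the same support $S$}. Two known ideas lie behind this step: hyperbolic localization \cite{Br,IMT}, and the construction of twisted traces from characters of Verma modules \cite[Section 4.2]{ES}. The holonomic case follows from a leading term computation in the spirit of \cite[Theorem 7.3.5]{KS}. The only index theorem we use is the non-equivariant one of \cite{BNT}.

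Sec.~\ref{sec:notations} collects notation. Sec.~\ref{sec:lefschetz} constructs the trace density in families and proves the expansion in $t$. The Riemann-Roch theorem is stated and proved in Sec.~\ref{sec:rr}.

\section{Basic Notations}\label{sec:notations}

Let $M$ be a compact complex manifold, $X=T^*M$, and $\gamma$ an automorphism of $M$. All modules are right modules. We write $\sigma=\gamma^*$ for the action on functions, forms, and differential operators. A morphism $u:\cM\to\gamma_*\cM$ is the same as a \emph{semilinear} map, $u(sP)=u(s)\sigma(P)$. A \emph{filtered pair} $(\cM,u)$ is a coherent $\cD_M$-module with a good filtration and an isomorphism $u$ with $u(F_p\cM)=\gamma_*F_p\cM$ for all $p$. We write $\cR_M=\bigoplus\hbar^pF_p\cD_M$ and $\cR\cM=\bigoplus\hbar^pF_p\cM$ for the Rees ring and module. The deformation quantization $\cW_X(0)$ of \cite{KS} is flat over the pullback of $\cR_M$, and $\cW_X=\cW_X(0)[\hbar^{-1}]$.

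Fix a nondegenerate connected component $Z$ of the fixed locus, of dimension $d$ and codimension $r$. The eigenvalues of $\sigma$ on $N^*$ are constant, because $Z$ is compact. There is a canonical splitting $TM|_Z=TZ\oplus N$, which makes $Y=T^*Z$ a component of the fixed locus of $\gamma$ in $X$. We write $[Z]\in H^{2d}_Z(Y;\C)$ for the class of the zero section.

\begin{definition}\label{def:tame}
Let $m\geq1$ be the least integer such that $\lambda^m=1$ for every eigenvalue $\lambda$ of $\sigma$ on $N^*$ which is a root of unity. We call $Z$ \emph{tame} if the component of the fixed locus of $\gamma^m$ containing $Z$ is nondegenerate for $\gamma^m$.
\end{definition}

Let $S\subset Y$ be closed. For a vector space $K$ we have $H^j_S(Y;K)=\operatorname{Hom}(H_j(Y,Y\setminus S;\C),K)$. Hence an identity with coefficients in $K$ can be checked in any larger vector space, and coefficient by coefficient for series.

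Let $\cF$ be a bounded complex of $\cO_Y$-modules with coherent cohomology supported on $S$. Let $\phi$ be an endomorphism which is \emph{algebraic}, meaning that it satisfies a nonzero polynomial equation over $\C$ on cohomology. Put
\[
\ch_S(\cF,\phi)=\sum_{j,\lambda}(-1)^j\lambda\,\ch_S\big(H^j(\cF)_\lambda\big).
\]
The subscript $\lambda$ denotes the generalized eigensheaf, and $\ch_S$ is the Chern character with supports, defined through cyclic homology as in \cite[Section 3.2]{BNT}. This class is additive, and it is multiplicative for tensor products with vector bundles. For a vector bundle $E$ on $Z$ with an endomorphism $\phi$, put
\[
\eu(E,\phi)=\sum_j(-1)^j\ch(\wedge^jE,\wedge^j\phi).
\]
Its degree zero part is $\det(1-\phi)$. For a filtered pair, put $\gr_Y\cM=\gr\cM\Lo_{\gr\cD_M}\cO_Y$. The cohomology of this complex comes from graded coherent $\Sym(TZ)$-modules on the compact manifold $Z$. Their degree zero endomorphisms form finite dimensional algebras, so $\gr u$ is algebraic.

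Let $B$ be a sheaf of algebras on $Y$ with an automorphism $\sigma$. We write the chains of the twisted Hochschild complex $C_\bullet(B,\sigma)$ as $b_0\sigma\otimes b_1\otimes\dots\otimes b_p$. The faces multiply cyclically adjacent factors, using $\sigma b=\sigma(b)\sigma$. For a category of locally free modules, a chain is likewise a cyclic string of maps of which the first is semilinear. A perfect complex $\cN$ which is acyclic off $S$, with a semilinear endomorphism $u$, has a trace class
\[
hh(\cN,u)\in H^0_S(Y;C_\bullet(B,\sigma)),
\]
the image of $u$ under the evaluation morphism as in \cite[Section 3.1]{RTT}. We use its standard properties. It is linear in $u$, additive on $u$-stable short exact sequences, and natural for additive functors defined on linear and semilinear maps. For $\sigma=\mathrm{id}$ and $u=\mathrm{id}$ it lifts naturally to negative cyclic homology; see \cite[Theorem 2.1.1]{BNT} and \cite{Ke}. We omit evident extensions of scalars from the notation $hh(\cN,u)$.

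\section{Lefschetz class}\label{sec:lefschetz}

\subsection{Formal models}
We shall deform both the neighborhood of $Z$ and the automorphism. Let $R$ be $\C$, or a polynomial ring in one variable with one nonzero polynomial inverted. A \emph{model over $R$} is a formal neighborhood of $Z$ over $R$ with an automorphism $\sigma$, of the following kind. Its structure sheaf is locally $(\cO_Z\otimes R)[[x_1,\dots,x_r]]$. The gluing maps and $\sigma$ are formal substitutions. There are local coordinates $(z,x)$, called \emph{adapted}, such that
\begin{equation}\label{eq:adapted}
\sigma z\equiv z,\qquad \sigma x\equiv A(z)x\pmod{(x)^2},
\end{equation}
where $A$ is invertible and $\delta=\det(1-A)$ is a unit of $R$. The formal neighborhood of $Z$ in $M$ is a model over $\C$.

Put $\zeta_i=\hbar\partial_{z_i}$ and $\xi_j=\hbar\partial_{x_j}$. In adapted coordinates $Y=\{x=\xi=0\}$. Let $B$ be the completion of $\cW(0)$ along $Y$. Locally it is the algebra of total symbols $(\cO_Y\otimes R)[[x,\xi,\hbar]]$, with the Leibniz product.

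Form $C_\bullet(B,\sigma)$ over $R[[\hbar]]$. The total symbol of a $p$-chain is a function of $p+1$ points. Let $J^j$ consist of the chains whose symbol vanishes to order $j$ along the diagonal copy of $Y$, where $\hbar$ has order two. In the Leibniz product, in $\sigma$, and in changes of adapted coordinates, $\hbar^k$ is accompanied by at most $2k$ derivatives. Thus $J^\bullet$ is a well defined filtration by subcomplexes. Put
\[
\HH(B,\sigma)=R\varprojlim_j\,C_\bullet(B,\sigma)/J^j .
\]
Let $\Omega$ be the Rees module of the sheaf of top degree forms, on which $\sigma$ acts by pullback. Its extension to $B$ is locally $B/(\zeta,\xi)B$. It is perfect and supported on the zero section $Z$.

\subsection{Definition of Lefschetz class}

\begin{proposition}\label{prop:density}
\begin{enumerate}
\item For every model there is a unique $R[[\hbar]]$-linear morphism
\[
\mu:\HH(B,\sigma)\to R((\hbar))_Y[2d]
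\]
such that $\mu(hh(\Omega,\sigma))=(-1)^r[Z]$. It is an isomorphism after inverting $\hbar$.
\item Let $R=\C$ and let $S\subset Y$ be an isotropic analytic set. Suppose that $\cN$ is perfect and acyclic off $S$, and that $u$ is algebraic on $\cN\Lo_B\cO_Y$. Then $\mu(hh(\cN,u))$ has coefficients in $\C[[\hbar]]$, and its constant term is $\delta^{-1}\ch_S(\cN\Lo_B\cO_Y,u)_{2d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over an adapted chart of $Z$. Write $y=(z,\zeta)$ and $\nu=(x,\xi)$.

\emph{Step 1: a Koszul complex.} For each coordinate $a$ put $T_a(b)=ab-b\sigma(a)$. These operators commute, since the commutators of the coordinates are scalars. Antisymmetrization maps the Koszul complex $K(B;T_y,T_\nu)$ to the normalized Hochschild complex. This map is filtered if the exterior generators have order one. Modulo $\hbar$ it is the comparison between the Koszul and bar resolutions of the diagonal, hence a filtered quasi-isomorphism. The $\hbar$-adic filtration on each $J^j/J^{j+1}$ is finite, so the map itself is a filtered quasi-isomorphism.

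The linear parts of the symbols $\nu_j-\sigma\nu_j$ are given by a block triangular matrix with diagonal blocks $1-A$ and $1-{}^tA^{-1}$. They therefore form a basis of the conormal bundle of $Y$. It follows that $K(B;T_\nu)$ is a filtered resolution of
\[
Q=B\big/\textstyle\sum_jT_{\nu_j}B,\qquad\text{with}\quad \gr_JQ=(\cO_Y\otimes R)[\hbar].
\]
By \eqref{eq:adapted}, $y_i-\sigma y_i\in J^2$. Since $T_{y_i}b=[y_i,b]+b(y_i-\sigma y_i)$, we have $T_{y_i}=\hbar T'_i$ on $Q$. Modulo $\hbar$,
\[
T_i'=\{y_i,\cdot\}+\alpha_i,
\]
where $\alpha_i\in\cO_Y\otimes R$ is the class of $\hbar^{-1}(y_i-\sigma y_i)$. So $\HH(B,\sigma)\simeq K(Q;\hbar T')$, with derived $\hbar$-adic completion understood. Multiplication by $\hbar^p$ in exterior degree $p$ gives a morphism
\begin{equation}\label{eq:rescale}
K(Q;\hbar T')\to K(Q;T')
\end{equation}
which is an isomorphism after inverting $\hbar$.

The symplectic star operator identifies $K(Q;T')/\hbar$ with the de Rham complex of a flat connection $d+\alpha$, shifted by $2d$. The leading term of $z_i-\sigma z_i$ is a quadratic form in $x$, so it is the leading term of an element of $\sum T_{x_j}B$. Thus the operator $T'$ attached to $z_i$ is $\pm\partial/\partial\zeta_i$ modulo $\hbar$. Hence $\alpha$ has no $d\zeta$ terms. Being closed, it is pulled back from $Z$.

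\emph{Step 2: the leading term.} Let $R=\C$. Suppose that, in a small polydisc $U\subset Y$, the complex $\cN$ is supported on a smooth Lagrangian $C=\{f_1=\dots=f_d=0\}$. As a sheaf, $Q$ is a product of copies of $\cO_Y$, so $H^q_C(U;Q)=0$ for $q\ne d$. Therefore $hh(\cN,u)$ is represented by an element $c\in H^d_C(U;Q)\otimes\wedge^d\C^{2d}$ killed by the Koszul differential. This group has no $\hbar$-torsion, so $c$ is also a cycle for $T'$. Its image under \eqref{eq:rescale} is $\hbar^dc$.

Modulo $\hbar$, the complex $K(Q;\hbar T')$ is the Hochschild-Kostant-Rosenberg complex $\bigoplus\Omega^p_Y[p]$, and the reduction map is induced by $B\to\cO_Y$. So $c$ reduces to the trace class of $(\cN\Lo_B\cO_Y,u)$. Suppose that the cohomology of this complex has a $u$-stable filtration whose quotients are free $\cO_C$-modules with $u$ scalar. This holds near a general point of $C$. By additivity, up to a nonzero constant depending only on $d$,
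\begin{equation}\label{eq:leading}
c\equiv n_C\,\frac{df_1\wedge\dots\wedge df_d}{f_1\cdots f_d}\pmod\hbar,
\end{equation}
where $n_C$ is the multiplicity of $C$ in $\ch_S(\cN\Lo_B\cO_Y,u)$. Since $C$ is Lagrangian, the star operator changes this class only by a sign depending on $d$.

For $\cN=\Omega$, the cohomology sheaves of $\cN\Lo_B\cO_Y$ are the bundles $\Omega|_Z\otimes\wedge^jN$ on $Z$. Hence
\[
n_Z=\det A\cdot\det(1-A^{-1})=(-1)^r\delta\neq0.
\]
The class \eqref{eq:leading}, with $f=\zeta$, is closed for both $d$ and $d+\alpha$. As $\alpha$ is pulled back from $Z$, this forces $\alpha=0$.

\emph{Step 3: conclusion.} For general $R$, specializing at all closed points shows again that $\alpha=0$. By the Poincar\'e lemma and induction modulo $\hbar^k$, we get $K(Q;T')\simeq\cL[2d]$, where $\cL$ is a local system of free $R[[\hbar]]$-modules of rank one. Thus $\HH(B,\sigma)[\hbar^{-1}]$ is globally a rank one local system over $R((\hbar))$, in degree $-2d$. By the Thom isomorphism, $hh(\Omega,\sigma)$ gives a section of it over $Z$, hence over $Y$. By Step 2, at every closed point of $R$ this section is $\hbar^d$ times a generator of $\cL$. It is therefore $\hbar^d$ times a generator over $R$. This proves (1).

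In (2), $H^{2d}_S(Y;\C)$ has as a basis the classes of the $d$-dimensional components $C$ of $S$, and these are Lagrangian. Comparing \eqref{eq:leading} for $\cN$ and for $\Omega$, the coefficient of $[C]$ lies in $\C[[\hbar]]$ and has constant term $(-1)^rn_C/n_Z=n_C/\delta$.
\end{proof}

By uniqueness, $\mu$ commutes with isomorphisms of models and with specialization of $R$. We shall use the following consequence repeatedly.

\begin{corollary}\label{cor:unique}
Let $K$ be an $R((\hbar))$-module. The $R[[\hbar]]$-linear morphisms $\HH(B,\sigma)\to K_Y[2d]$ are the multiples $\kappa\mu$ with $\kappa\in K$. There is no nonzero such morphism to $K_Y[2d-j]$ for $j>0$.
\end{corollary}

\begin{proof}
Such a morphism factors through $\HH(B,\sigma)[\hbar^{-1}]\simeq R((\hbar))_Y[2d]$, and $Y$ is connected.
\end{proof}

\begin{definition}\label{def:class}
For a filtered pair $(\cM,u)$ and $S=\chr(\cM)\cap Y$, put
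\[
\mueu^\gamma_Z(\cM,u)=\mu\big(hh(\cR\cM,u)\big).
\]
\end{definition}

This is the component along $Y$ of the class defined in \cite[Sections 3.1 and 4.1]{RTT}, with the trace density normalized as above. Indeed, the twisted Hochschild homology of $\cW_X$ used there is computed by the Koszul complex of Step 1, and completing along $Y$ does not change $Q$.

The class lies in $H^{2d}_S(Y;\C)$. To see this, multiply $\zeta$, $\xi$ and $\hbar$ by $\lambda\in\C^*$. This symmetry preserves $(\cR\cM,u)$ and $(\Omega,\sigma)$, and it acts trivially on $H^{2d}_S(Y;\C)$. So the class is invariant under $\hbar\mapsto\lambda\hbar$.

\subsection{The Verma trace}\label{subsec:verma}
Let $Z'\supset Z$ be a compact connected $\gamma$-stable submanifold. Suppose that its formal neighborhood $\widehat M$ carries a $\C^*$-action $\rho$ which commutes with $\gamma$ and has fixed locus $Z'$. Thus there are local homogeneous coordinates $(z',x^+,x^-)$, of zero, positive and negative weights respectively, and $\rho(t)$ multiplies elements of weight $k$ by $t^k$. The momenta $\xi^\pm$ have the weights opposite to those of $x^\pm$. The conormal bundle of $Z'$ splits accordingly as $E^+\oplus E^-$, with ranks $r_\pm$. Only $\widehat M$ is used in this subsection.

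Complete each $\hbar$-degree of $\cR_M$ along $Z'$, and let $\cR^{gr}$ be the direct sum of the weight components. It is graded by $\hbar$-degree and by weight. A \emph{graded pair} $(\cN,u)$ is a complex of bigraded $\cR^{gr}$-modules with a semilinear automorphism preserving both gradings, such that $\cN$ is locally quasi-isomorphic to a bounded complex of finite free bigraded modules. An example is $(\Omega,\sigma)$.

Let $W=\{x^-=0\}\subset\widehat M$. The functions of weight zero on $W$ define a retraction $W\to Z'$. Let $\cV=\bigoplus_k\cV_k$ be the sum of the weight components of
\[
\cR_{\widehat M\leftarrow W}\otimes_{\cR_W}\cR_{W\to Z'},
\]
the product of the Rees modules of the two transfer bimodules. It is an $(\cR^{gr},\cR_{Z'})$-bimodule on which $\gamma$ acts semilinearly. Locally
\begin{equation}\label{eq:V}
\cV=\cR_{Z'}[x^+,\xi^-]\otimes(\det E^-)^{-1},
\end{equation}
where $\xi^+$ and $x^-$ act by $\hbar\,\partial/\partial x^+$ and $-\hbar\,\partial/\partial\xi^-$. Each $\cV_k$ is locally free of finite rank over $\cR_{Z'}$, and $\cV_k=0$ for $k<0$. For a graded pair, put
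\[
L_k\cN=(\cN\Lo_{\cR^{gr}}\cV)_k .
\]
This is a perfect complex of $\hbar$-graded $\cR_{Z'}$-modules on all of $Z'$, with a semilinear automorphism $u$. It vanishes for $k\ll0$.

Let $B'$ and $\mu'$ be the algebra and trace density of the model over $\C$ given by $Z\subset Z'$ and $\gamma$. Put
\[
\sigma_t=\sigma\rho(t),\qquad \delta_t=\det(1-\sigma_t|N^*),\qquad R=\C[t^{\pm1},\delta_t^{-1}].
\]
Take $z'=(z,x^0)$ adapted to $Z\subset Z'$. For weight reasons, $(z,x^0,x^\pm)$ is then adapted for $\sigma_t$. So $\sigma_t$ defines a model over $R$, whose algebra we denote by $B_R$. Since $\delta_1\ne0$, it specializes at $t=1$ to the model of $Z\subset M$. We embed $R$ in $\C((t))$.

\begin{proposition}\label{prop:verma}
Let $(\cN,u)$ be a graded pair whose extension to $B$ is acyclic off $S$. Then the extension of each $L_k\cN$ to $B'$ is acyclic off $S$, and
\begin{equation}\label{eq:expansion}
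\mu\big(hh(\cN,u\rho(t))\big)=(-1)^{r_-}\sum_kt^k\,\mu'\big(hh(L_k\cN,u)\big)
\end{equation}
in $H^{2d}_S\big(Y;\C((t))((\hbar))\big)$. The left side has coefficients in $R((\hbar))$.
\end{proposition}

\begin{proof}
Put $\cV'_k=\cV_k\otimes_{\cR_{Z'}}B'$. The formulas for the action on \eqref{eq:V} extend by continuity to $B$. An element of weight $j$ gives $B'$-linear maps $\cV'_k\to\cV'_{k+j}$. Thus $L_k$ is also defined on graded free $B$-modules, compatibly with extension of scalars. Off $S$, a local graded free resolution of $\cN$ over $B$ is contractible, and the weight zero part of a contraction is again a contraction. This proves the first assertion.

Let $q_k$ be the projector onto $\cV'_k$, and let $\sigma_t$ act on $\cV_k'$ by $t^k\sigma$. Consider the generalized trace
\begin{equation}\label{eq:Tr}
\Tr(b_0\sigma_t\otimes\dots\otimes b_p)=\sum_{k_0,\dots,k_p}
q_{k_0}b_0\sigma_tq_{k_1}\otimes q_{k_1}b_1q_{k_2}\otimes\dots\otimes q_{k_p}b_pq_{k_0}.
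\end{equation}
Its terms are twisted chains of the category with objects $B'$ and the $\cV'_k$.

We check convergence. Expand the chain in monomials in $x^\pm,\xi^\pm$. Only monomials of total weight zero contribute. In such a monomial, at least a fixed positive fraction of the variables have negative weight. These are the variables $x^-$ and $\xi^+$, and each acts with a factor $\hbar$. Hence there is a constant $c$ such that $\Tr(J^{cj})\subset J^j$. Modulo $J^j$, each power of $t$ receives finitely many terms, and the exponents are bounded below. The map \eqref{eq:Tr} commutes with the faces, as every generalized trace does. By Morita invariance, which respects $J^\bullet$, we obtain an $R[[\hbar]]$-linear morphism
\[
\Tr:\HH(B_R,\sigma_t)\to R\varprojlim_j\,\big(C_\bullet(B',\sigma)/J^j\big)((t)).
\]
All the quasi-isomorphisms in the proof of Proposition \ref{prop:density} are filtered. So $\mu'$ can be applied to the target coefficient by coefficient, with values in $\C((t))((\hbar))_Y[2d]$. By Corollary \ref{cor:unique},
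\[
\mu'\circ\Tr=\kappa\mu\qquad\text{for some }\kappa\in\C((t))((\hbar)).
\]

The class of $(\cN,u)$ is defined in the twisted Hochschild complex of the category of graded free $B$-modules and weight preserving maps. Replacing the first map $f_0$ of a chain by $f_0\rho(t)$ sends this class to $hh(\cN,u\rho(t))$. By \eqref{eq:Tr}, this operation followed by $\Tr$ is the chain map $\sum_kt^kL_k$. Therefore
\[
\kappa\,\mu\big(hh(\cN,u\rho(t))\big)=\sum_kt^k\mu'\big(hh(L_k\cN,u)\big).
\]

To find $\kappa$, take $\cN=\Omega$. We have $\Omega\Lo\cR_{\widehat M\leftarrow W}=\Omega_W$. So $\Omega\Lo\cV$ is the relative de Rham complex of $W\to Z'$, with differential $\hbar d$, tensored with $\Omega_{Z'}$ and shifted by $r_+$. Its weight zero part is $\Omega_{Z'}[r_+]$. By the Euler homotopy, the other parts are acyclic after inverting $\hbar$, so they contribute zero. The codimension of $Z$ in $Z'$ is $r-r_+-r_-$. Hence $\kappa(-1)^r=(-1)^{r_+}(-1)^{r-r_+-r_-}$, and $\kappa=(-1)^{r_-}$.
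\end{proof}

\section{Lefschetz class on a fixed component}\label{sec:rr}

\subsection{Riemann-Roch theorem}
Put
\[
\Theta=\frac{\Td(TZ)}{\eu(N^*,\sigma)}\in H^{even}(Z;\C).
\]
The denominator is invertible because $Z$ is nondegenerate.

\begin{theorem}[Riemann-Roch]\label{thm:main}
Let $\gamma$ be an automorphism of a compact complex manifold $M$, and let $Z$ be a nondegenerate fixed component of dimension $d$. Let $(\cM,u)$ be a filtered pair, and put $S=\chr(\cM)\cap T^*Z$. Then
\begin{equation}\label{eq:main}
\mueu^\gamma_Z(\cM,u)=\big(\ch_S(\gr_Y\cM,\gr u)\wedge\pi^*\Theta\big)_{2d}
\end{equation}
in $H^{2d}_S(T^*Z;\C)$, in each of the following cases:
\begin{enumerate}
\item $Z$ is tame;
\item $S$ is isotropic, for instance $\cM$ is holonomic.
\end{enumerate}
Without either assumption, the two sides have the same image in $H^{2d}(T^*Z;\C)$.
\end{theorem}

\begin{corollary}\label{cor:groups}
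Let $\Gamma$ be a group of automorphisms of $M$ such that every fixed component of every element is nondegenerate. Let $\cM$ be a $\Gamma$-equivariant coherent $\cD_M$-module with an invariant good filtration. Then \eqref{eq:main} holds for every $\gamma\in\Gamma$ and every fixed component of $\gamma$.
\end{corollary}

Indeed, all these components are tame. The corollary applies to compact Lie groups, by Bochner's linearization theorem. It also applies to groups of affine maps of a complex torus with semisimple linear parts.

\begin{remark}
For finite $\Gamma$, an invariant good filtration is obtained by summing the translates of any good filtration. By \cite[Theorem 3.15]{RTT}, averaging \eqref{eq:main} over $\Gamma$ gives the orbifold formula of \cite[Theorem 4.2]{RTT}. The normal factor is printed there in the numerator and is formed from the normal bundle in $X$. It should be read as in $\Theta$, in agreement with the holomorphic Lefschetz formula for induced modules.
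\end{remark}

\begin{remark}
Some compatibility of $u$ with the filtration is necessary. Take $M=\mathbb P^1$, $\gamma=\mathrm{id}$, $\cM=\cD_M$, and a nonzero vector field $v$. The endomorphisms $v+c$, $c\in\C$, have the same principal symbol. Their Lefschetz classes are distinct, since the class of the identity is nonzero. Traces of such operators are computed in \cite{EF}.
\end{remark}

We prove the theorem first for automorphisms of finite order, then for graded pairs, and then in general.

\subsection{Automorphisms of finite order}
Consider a model with $\sigma^m=1$, and let $G=\Z/m$ act through $\sigma$. The $G$-invariant chains form a cyclic object and a direct summand of $\HH(B,\sigma)$. By Corollary \ref{cor:unique}, the space of $R[[\hbar]]$-linear morphisms from this summand to $K_Y[2d]$ is discrete. Consequently each such morphism is equivariant, in a unique way, for the circle action on the chains and the trivial action on the target.

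In particular, $\mu$ extends to negative and periodic cyclic classes. We regard its values as even cohomology classes. The component of degree $2d$ of the image of a negative cyclic class is the image of the underlying Hochschild class. We use the following theorem.

\begin{theorem}[{\cite[Theorem 3.3.1 and Section 4]{BNT}}]\label{thm:bnt}
Let $r=0$, so that $B=\cW_Y(0)$ and $\sigma=\mathrm{id}$. For a perfect complex $\cN$ of $B$-modules which is acyclic off $S$, the image under $\mu$ of its cyclic Chern character is $\ch_S(\cN\Lo_B\cO_Y)\wedge\pi^*\Td(TZ)$.
\end{theorem}

The trace density of \cite{BNT} is normalized like ours, because this formula gives $[Z]$ in degree $2d$ for $\cN=\Omega$.

\begin{proposition}\label{prop:finite}
Consider a model over $\C$ with $\sigma^m=1$. Let $\cN$ be a $G$-equivariant perfect complex of $B$-modules which is acyclic off $S$, and let $u$ be the action of the generator. Then
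\[
\mu(hh(\cN,u))=\big(\ch_S(\cN\Lo_B\cO_Y,u)\wedge\pi^*\Theta\big)_{2d}.
\]
\end{proposition}

\begin{proof}
Let $\theta$ be the image under $\mu$ of the negative cyclic class $1$ of the module $B$.

\emph{Step 1: the formula holds with $\theta$ in place of $\pi^*\Theta$.} This is the rigidity argument of \cite{Go,BNT,RTT}. Let $C^{abs}$ be the cyclic object of completed $G$-invariant twisted chains, with tensor products taken over $\C$ instead of $\C[[\hbar]]$. Its terms are locally products of copies of $\cO_Y$. Filter it by the total degree in the copies of $\hbar$. This filtration is complete. By the Eilenberg-Zilber theorem, its $j$-th quotient is equivalent to the tensor product of the completed $C_\bullet(B/\hbar,\sigma)^G$ with the degree $j$ part of the chains of $\C[\hbar]$. For $j>0$ the latter is the free mixed complex $\C\hbar^j\to\C\hbar^{j-1}d\hbar$. So these quotients have no periodic homology.

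For $j=0$, restriction to the completed chains of $\cO_Y$ is a quasi-isomorphism, by Step 1 of the proof of Proposition \ref{prop:density}. Thus the periodic complex of $C^{abs}$ is $\C_Y((\beta))$, where $\beta$ is the periodicity variable. The morphism induced on it by $\mu$ is $\C((\beta))$-linear. It is therefore the cup product with the image $\theta$ of $1$.

Inserting the action of the generator in the first factor maps the chains of the category of equivariant free $B$-modules to $C^{abs}$, as cyclic objects. Hence $\cN$ has a negative cyclic class in $C^{abs}$, supported on $S$. Its Hochschild part maps to $hh(\cN,u)$. Its restriction to $\cO_Y$ is $\ch_S(\cN\Lo_B\cO_Y,u)$. This proves the claim.

\emph{Step 2: reduction of $\theta$ to the linear case.} Substituting $\tau x$ for $x$ in the gluing maps and in $\sigma$ gives a model over $\C[\tau]$, the deformation to the normal cone. Its class $\theta(\tau)$ has coefficients in $\C[\tau]((\hbar))$. All fibers with $\tau\neq0$ are isomorphic to the given model, by isomorphisms which are the identity on $Y$. So $\theta(\tau)$ is constant. We may therefore assume that the model is the bundle $N$ with a linear action.

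\emph{Step 3: the linear case.} Apply Sec.~\ref{subsec:verma} with $Z'=Z$ and with $\rho$ the scaling of $N$. Then $r_-=0$ and $\cV_k=\Sym^kN^*\otimes\cR_Z$. The chains invariant under both $G$ and $\rho$ form a cyclic object for $\sigma_t$. Let $\theta(t)$ be the image under $\mu$ of its class $1$.

Refine the projectors in \eqref{eq:Tr} to those onto the eigenspaces $\cV_{k,\lambda}$ of $\sigma$. On $\cV_{k,\lambda}$ the operator $\sigma_t$ is the scalar $\lambda t^k$. So $\Tr$ becomes a map of cyclic objects to the untwisted chains, and it takes $1$ to the sum of the classes of the $\cV_{k,\lambda}$ with coefficients $\lambda t^k$. We showed that $\mu=\mu'\circ\Tr$. By discreteness this equality respects the circle actions. Theorem \ref{thm:bnt} now gives
\[
\theta(t)=\pi^*\Big(\Td(TZ)\sum_kt^k\ch(\Sym^kN^*,\sigma)\Big)=\pi^*\frac{\Td(TZ)}{\eu(N^*,t\sigma)}.
\]
The two outer terms have coefficients in $R((\hbar))$. Setting $t=1$ gives $\theta=\pi^*\Theta$.
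\end{proof}

\subsection{Graded pairs}

\begin{proposition}\label{prop:graded}
In the setting of Sec.~\ref{subsec:verma}, suppose that $\gamma^m$ is the identity on $Z'$. Let $(\cN,u)$ be a graded pair whose extension to $B$ is acyclic off $S$. Then
\[
\mu(hh(\cN,u))=\big(\ch_S(\cN\Lo\cO_Y,u)\wedge\pi^*\Theta\big)_{2d}.
\]
\end{proposition}

\begin{proof}
Let $H$ be a cohomology module of $L_k\cN$. It is a coherent graded $\cR_{Z'}$-module, and $u^m$ is a linear automorphism of $H$ of degree zero. Such maps are determined on finitely many graded pieces, which are coherent sheaves on the compact manifold $Z'$. So $u^m$ satisfies a polynomial equation, and $H$ has a finite $u$-stable filtration with $u^m$ a nonzero scalar on each quotient. After dividing $u$ by an $m$-th root of that scalar, each quotient is $\Z/m$-equivariant. Since $B'$ is flat over $\cR_{Z'}$, the extensions of these quotients to $B'$ are supported on $S$.

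Let $N_0$ be the normal bundle of $Z$ in $Z'$. Proposition \ref{prop:finite} and additivity give
\begin{equation}\label{eq:Lk}
\mu'(hh(L_k\cN,u))=\Big(\ch_S(L_k\cN\Lo\cO_Y,u)\wedge\pi^*\frac{\Td(TZ)}{\eu(N_0^*,\sigma)}\Big)_{2d}.
\end{equation}

Next filter the left module $\cV\otimes_{\cR_{Z'}}\cO_Y$ by the powers of the ideal of $Y$. This filtration is $\sigma$-stable and finite in each weight. By \eqref{eq:V}, its quotients are the $\cO_Y$-modules
\[
\pi^*\big(\Sym^j(E^+\oplus(E^-)^*)\otimes(\det E^-)^{-1}\big),
\]
where the bundles are restricted to $Z$. Taking all characteristic classes of bundles with respect to $\sigma_t$, we obtain
\begin{align*}
\sum_kt^k\ch_S(L_k\cN\Lo\cO_Y,u)
&=\ch_S(\cN\Lo\cO_Y,u\rho(t))\wedge\pi^*\frac{\ch((\det E^-)^{-1})}{\eu(E^+)\,\eu((E^-)^*)}\\
&=(-1)^{r_-}\ch_S(\cN\Lo\cO_Y,u\rho(t))\wedge\pi^*\frac{1}{\eu(E^+)\,\eu(E^-)}.
\end{align*}
Since $N^*=N_0^*\oplus E^+\oplus E^-$, combining this with \eqref{eq:Lk} and \eqref{eq:expansion} yields
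\[
\mu\big(hh(\cN,u\rho(t))\big)=\Big(\ch_S(\cN\Lo\cO_Y,u\rho(t))\wedge\pi^*\frac{\Td(TZ)}{\eu(N^*,\sigma_t)}\Big)_{2d}.
\]
The complex $\cN\Lo\cO_Y$ has only finitely many weights, so both sides have coefficients in $R((\hbar))$. This ring embeds in $\C((t))((\hbar))$, so the equality holds over $R((\hbar))$. Now set $t=1$.
\end{proof}

The next lemma shows that tameness produces the gradings.

\begin{lemma}\label{lem:grading}
Let $Z$ be tame, and let $Z'$ be the fixed component of $\gamma^m$ containing $Z$. Then the formal neighborhood of $Z'$ has an action $\rho$ as in Sec.~\ref{subsec:verma}. For every filtered pair $(\cM,u)$ there is a graded pair with the same extension to $B$ as $(\cR\cM,u)$.
\end{lemma}

\begin{proof}
The submanifold $Z'$ is $\gamma$-stable, since $\gamma$ commutes with $\gamma^m$ and fixes $Z$. The eigenvalues of $\sigma^m$ on its conormal bundle are constant and differ from $1$. Along $Z$ they are $m$-th powers of eigenvalues of $\sigma$ on $N^*$. By the choice of $m$, none of them is a root of unity. Let $\Xi\subset\C^*$ be the group they generate. As $\Xi$ modulo torsion is free of finite rank, there is a homomorphism $w:\Xi\to\Z$ which vanishes on none of these eigenvalues. Choosing coset representatives, extend $w$ to a function on $\C^*$ such that $w(\lambda\lambda')=w(\lambda)+w(\lambda')$ for $\lambda\in\Xi$.

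Let $I$ be the ideal of $Z'$. Let $(\cF,\phi)$ be one of $(\cO_M,\sigma^m)$, $(F_p\cD_M,\sigma^m)$, and $(F_p\cM,u^m)$. On $\cF I^j/\cF I^{j+1}$, the map $\phi$ is an $\cO_{Z'}$-linear automorphism of a coherent sheaf on a compact manifold. Hence $\phi$ satisfies a polynomial equation on each $\cF/\cF I^j$, and this sheaf is the direct sum of its generalized eigensheaves. In the first two cases the eigenvalues lie in $\Xi$.

Give the generalized eigensheaf for $\lambda$ the weight $w(\lambda)$. These gradings are compatible as $j$ and $p$ vary, and they are compatible with products. They are preserved by $\sigma$ and $u$, which commute with $\sigma^m$ and $u^m$. The grading of the functions defines $\rho$. Taking weight components of local coordinates gives homogeneous coordinates. No normal coordinate has weight zero, so the fixed locus of $\rho$ is $Z'$.

Let $\cN$ be the direct sum of the weight components of the completion of $\cR\cM$. Near a point of $Z'$, lift a bihomogeneous basis of the fiber of this completion to bihomogeneous generators, and repeat with the kernel. The process stops, since $\cR\cM$ is perfect and completion is flat. We get a finite free resolution of the completion with bihomogeneous generators. Taking weight components is exact, so this also gives a resolution of $\cN$ over $\cR^{gr}$. Thus $(\cN,u)$ is a graded pair with the required extension to $B$.
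\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Case (1) follows from Lemma \ref{lem:grading} and Proposition \ref{prop:graded}.

In case (2), the class $\ch_S$ has no component of degree less than $2d$, and $\Theta$ has constant term $\delta^{-1}$. So the right side of \eqref{eq:main} is $\delta^{-1}\ch_S(\gr_Y\cM,\gr u)_{2d}$. By Proposition \ref{prop:density}(2), this is the constant term in $\hbar$ of the left side. As noted after Definition \ref{def:class}, the left side does not depend on $\hbar$. If $\cM$ is holonomic, then $S$ is contained in a Lagrangian subvariety of $X$, so it is isotropic.

For the last assertion we take $S=Y$. Both sides are then defined and additive for all perfect complexes $\cN$ of $\hbar$-graded $\cR_M$-modules with a semilinear automorphism. The fiber $\cN\Lo_{\cR_M}\cO_M$ is nonzero in only finitely many $\hbar$-degrees. If $p$ is the lowest of them, the cone of $\cN_p\Lo_{\cO_M}\cR_M\to\cN$ has the same fiber with the degree $p$ part removed. By induction we may assume that $\cN=\cE\otimes_{\cO_M}\cR_M$, for a coherent sheaf $\cE$ with a semilinear automorphism.

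The Rees module of $\cE$ for the ideal of $Z$ is a perfect family on the deformation to the normal cone, with special fiber $\gr\cE$. As in Step 2 of Proposition \ref{prop:finite}, the left side is constant in this family. The right side is the same for $\cE$ and $\gr\cE$, by the spectral sequence from $\mathcal{T}or(\gr\cE,\cO_Z)$ to $\mathcal{T}or(\cE,\cO_Z)$. Finally, $\gr\cE$ induces a graded pair on $N$ for the scaling action, with $Z'=Z$. Proposition \ref{prop:graded} applies to it with $m=1$. \qed

\begin{remark}\label{rmk:open}
The statement one would like is \eqref{eq:main}, with support $S$, for every nondegenerate $Z$ and every filtered pair. We have neither a proof nor a counterexample when $Z$ is not tame and $S$ is not isotropic. The simplest open situation has the single normal eigenvalue $-1$, with $\gamma^2$ tangent to the identity along $Z$ but not equal to it. Then $\gamma^m$ acts nontrivially on the formal fixed locus of $\rho$, and Proposition \ref{prop:graded} does not apply. Theorem \ref{thm:main} shows only that the difference of the two sides comes from $H^{2d-1}(Y\setminus S;\C)$. Degenerate components, for which $\Theta$ is not defined, are not treated here.
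\end{remark}

\end{document}
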